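# Sharp Onset and Scaling of Noise Enhanced Activity in a Complex Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Ricker populations with an extinction threshold, coupled through a fixed Gaussian community matrix and driven by independent noise of strength $\eta$. Simulations by Choudhary, Kohar and Sinha indicated that noise enhances activity beyond a positive, size-independent critical strength. We determine the large-$N$ behaviour rigorously. For observation times polynomial in $N$, the transition is sharp, but it occurs at $\eta_c\propto N^{-1/4}/\ln N$, with an explicit prefactor. Across it, the number of active nodes jumps from at most a power of $\ln N$ to $N^{5/6+o(1)}$. We obtain the activity throughout the active phase up to logarithmic factors, and find that it is not monotonic in $\eta$. At fixed noise the active fraction converges to a Gaussian tail probability, which has no singularity at positive $\eta$. Finally, the network is bistable: a suitably seeded community stays active down to $\eta=N^{-1/2+o(1)}$.

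## Introduction

May's linear analysis showed that a large, randomly assembled community is unlikely to be stable [1]. Sinha and Sinha examined the nonlinear version of this question in networks of coupled maps. They found numerically that the surviving sub-network does not grow with the size of the initial network [2,3].

Choudhary, Kohar and Sinha [4] added noise to this model and observed a steep rise in activity. From networks with $100\le N\le800$ and extinction threshold $10^{-4}$, they extrapolated a critical noise strength of about $3\times10^{-5}$ in the thermodynamic limit. Their accompanying calculation contains undetermined constants, because the invariant measure is unknown.

Later work has treated maps with weak couplings that vanish as $N$ grows [5,6]. In continuous time, migration can produce rescue and hysteresis [7] or chaotic turnover [8], and noise combined with dispersal can sustain diversity under strong competition [9]. These studies concern other models and use simulation or mean-field approximations. We know of no rigorous result on the transition reported in [4].

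Here we ask where that transition lies, and how much activity noise can maintain. The main difficulty is that the couplings are strong and frozen, so the state becomes correlated with them. We control this correlation without a mean-field assumption.

## The deterministic network

Fix $r>0$, $\sigma>0$ and a threshold $0<\theta<1$. The local map is

$$
f(u)=\begin{cases}ue^{r(1-u)},&u>\theta,\\0,&u\le\theta.\end{cases}
$$

The community matrix has $J_{ii}=0$ and independent off-diagonal entries with law $\mathcal N(0,\sigma^2)$. This is the fully connected network used for the main result of [4]. Without noise, $x_i$ is updated to $f[x_i(1+\sum_jJ_{ij}x_j)]$.

In the *full start*, the $x_i(0)$ are independent copies of a variable $X$ with values in a compact subset of $(0,\infty)$, independent of $J$. The number of nodes with $x_i(n)>\theta$ is denoted $N_{active}(n)$.

## Noisy nodal dynamics

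The stochastic model is

$$
x_i(n+1)=f\Big[x_i(n)\Big(1+\sum_jJ_{ij}x_j(n)\Big)\Big]+\xi_i(n+1).\tag{1}
$$

The $\xi_i(n)$ are independent centred Gaussians with standard deviation $\eta$, which may depend on $N$. As in the equation of [4], negative values are not clipped. The time and ensemble average of the activity is

$$
\langle N_{active}\rangle=\frac1T\sum_{n=1}^T\mathbb E\,N_{active}(n).
$$

Write $\ell=\ln N$, and let $Q(v)$ be the probability that a standard Gaussian exceeds $v$. Define

$$
\eta_c=\frac{2\theta}{\sqrt\Lambda\,N^{1/4}\ln N},\qquad
\Lambda=\frac{\sigma\,\mathbb E[1/X]}{\sqrt{2\pi\,\mathbb E X^2}}\int_\theta^\infty f(u)^2\,du,\tag{2}
$$

$$
K=\min\Big\{\frac{\sqrt N}{\eta^2},\ \Big(\frac N\eta\Big)^{2/3}\Big\}.
$$

Fix $0<\varepsilon<1$, $\eta_0>0$ and an integer $A\ge2$. Throughout, $N$ is sufficiently large, and the positive constants $c,C$ depend only on the fixed parameters.

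**Theorem 1.** *Take the full start and $N\le T\le N^A$.*

*(a) If $0\le\eta\le(1-\varepsilon)\eta_c$, then with probability at least $1-e^{-c\ell^2}$,*

$$
N_{active}(n)\le\ell^{30}\quad\text{for all }2\ell\le n\le N^A.\tag{3}
$$

*In particular, $\langle N_{active}\rangle\le2\ell^{30}$.*

*(b) If $(1+\varepsilon)\eta_c\le\eta\le\eta_0$, then*

$$
c\,\ell^{-4/3}K\ \le\ \langle N_{active}\rangle-NQ(\theta/\eta)\ \le\ C\,\ell^{8/3}K.\tag{4}
$$

*(c) If $\ell^5N^{-1/4}\le\eta\le\eta_0$, then (4) holds for every initial state and every $T\ge N$, with constants independent of $T$.*

*Effect of noise on the activity.* At fixed $\eta>0$, part (c) gives

$$
\lim_{N\to\infty}\frac{\langle N_{active}\rangle}{N}=Q(\theta/\eta),
$$

even if the long-time limit is taken first. This function is positive and analytic for $\eta>0$. Thus the positive critical strength extrapolated in [4] does not survive the thermodynamic limit.

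The collective transition occurs at much weaker noise, where a kick by itself essentially never reaches $\theta$. Just above $\eta_c$ the activity is $N^{5/6+o(1)}$. It then *falls* with increasing noise, down to $N^{1/2+o(1)}$. It rises again when the direct contribution $NQ(\theta/\eta)$ takes over, near $\eta=\theta/\sqrt{\ln N}$.

The following picture explains the exponents, although the proofs do not rely on it. A community of $K$ populations, together with the noise, exerts a field of order $R=(K+N\eta^2)^{1/2}$. An empty node therefore receives an input of order $\eta R$. Large inputs overshoot, so when $\eta R\gg1$ only a fraction of about $1/(\eta R)$ of these nodes is revived. The balance $K\approx N/(\eta R)$ gives both branches of $K$.

## Influence of a seeded sub-set of nodes

In the *seeded start*, $x_i(0)=1+\xi_i(0)$ on a fixed set of $\lfloor N/\ell^{15}\rfloor$ nodes, and $x_i(0)=\xi_i(0)$ elsewhere.

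**Theorem 2.** *Take the seeded start and $N\le T\le N^A$. If $\eta\le\ell^{-2}N^{-1/2}$, the conclusions of Theorem 1(a) hold. If $\ell^{20}N^{-1/2}\le\eta\le\eta_0$, then (4) holds.*

For $\eta=N^{-\gamma}$, the theorems give $1+\langle N_{active}\rangle=N^{\kappa+o(1)}$ with the following exponents.

| Noise exponent | $\kappa$, full start | $\kappa$, seeded start |
|---|---|---|
| $\gamma=0$ | $1$ | $1$ |
| $0<\gamma\le1/8$ | $1/2+2\gamma$ | $1/2+2\gamma$ |
| $1/8\le\gamma\le1/4$ | $2(1+\gamma)/3$ | $2(1+\gamma)/3$ |
| $1/4<\gamma<1/2$ | $0$ | $2(1+\gamma)/3$ |
| $\gamma>1/2$ | $0$ | $0$ |

The fourth row is a bistable range, in which a fully populated network collapses while a sparsely populated one remains active.

## Generality of the results

The exponents do not depend on $r$, $\sigma$, $\theta$ or the law of $X$. In particular, the isolated map need not be chaotic.

Theorem 1(a) also covers $\eta=0$, where its proof gives (3) for all $n\ge2\ell$. This establishes the non-extensivity observed in [2,3] for the present model, with a polylogarithmic bound in place of the observed constant.

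## Analysis

### Notation

Write

$$
x(n)=y(n)+\xi(n),\qquad h(n)=\mathbf 1+Jx(n),\qquad u_i(n)=x_i(n)h_i(n),
$$

so that $y_i(n+1)=f(u_i(n))\in[0,M]$, where $M=\sup f$. Put $B=A+3$, and choose $L=C\ell$ so that $f<N^{-B}$ on $(L,\infty)$. Define

$$
S_{n+1}=\{i:\theta<u_i(n)\le L\},\qquad k_n=|S_n|,
$$

$$
R_n^2=\|y(n)\|^2+N\eta^2,\qquad s_n=\lceil\sigma R_n\rceil.
$$

Outside $S_n$ we have $y_i(n)<N^{-B}$. The set $S_0$ consists of the initially populated nodes. For the full start, all noise terms are omitted at time $0$. Note that $\inf_{(\theta,1)}f>\theta$. The letters $g,z$ denote independent standard Gaussians.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-c\ell^2}$. We intersect polynomially many such events without comment. For example, w.o.p.

$$
|J_{ij}|\le\sigma\ell,\qquad|\xi_i(n)|\le\eta\ell,\qquad
\|x(n)\|^2=\big(1+O(\ell/\sqrt N)\big)R_n^2 .
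$$

The last estimate holds because $\xi(n)$ is independent of $y(n)$. By Bernstein's inequality, a sum $Z$ of independent variables in $[0,C]$ satisfies, w.o.p.,

$$
|Z-\mathbb EZ|\le\mathbb EZ/\ell+\ell^3.\tag{5}
$$

### Conditioning on the past

We use the Gaussian conditioning method of Bolthausen [10] and Bayati and Montanari [11], in a Gram–Schmidt form like that of [12].

**Lemma 1.** *Let $x(0)$ be independent of $J$. With $e_i$ the $i$th coordinate vector, set*

$$
d_i(n)=\operatorname{dist}\big(x(n),\operatorname{span}\{e_i,x(0),\dots,x(n-1)\}\big).
$$

*Then $h_i(n)=a_i(n)+\sigma d_i(n)z_i(n)$, with the following properties. Let $\mathcal F_n$ be generated by the initial state, the noise through time $n$, and $z(0),\dots,z(n-1)$. The quantities $x(n),a(n),d(n)$ are $\mathcal F_n$-measurable, $z(n)$ is a standard Gaussian vector independent of $\mathcal F_n$, and*

$$
|a_i(n)-1|^2\le\sigma^2\big(\|x(n)\|^2-d_i(n)^2\big)\sum_{m<n}z_i(m)^2.\tag{6}
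$$

*Proof.* Row $i$ of $J/\sigma$ is a standard Gaussian vector in $e_i^\perp$. Orthonormalise $e_i,x(0),x(1),\dots$ in order. Let $z_i(n)$ be the component of this row along the direction added by $x(n)$. If no direction is added, use an auxiliary independent Gaussian.

Each direction is determined before the component along it is revealed. By induction, the unrevealed parts of the rows remain independent standard Gaussians in the remaining subspaces. The previously revealed components give $a_i(n)-1$, and (6) is the Cauchy–Schwarz inequality. ∎

Call time $n$ *fresh* if, for every $i$,

$$
|a_i(n)|\le\ell^{-2}s_n,\qquad|\sigma d_i(n)/s_n-1|\le\ell^{-3}.
$$

Time $0$ is fresh w.o.p. for both starts.

**Lemma 2.** *Let the functions $\psi_i:\mathbb R\to[0,C]$ be determined by $\mathcal F_{n-1}$ and $z(n-1)$, or be deterministic if $n=0$. W.o.p., if $n$ is fresh, then*

$$
\sum_i\psi_i(u_i(n))=(1+o(1))\sum_i\mathbb E_{g,z}\,\psi_i\big((y_i(n)+\eta g)s_nz\big)+O(\ell^3).
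$$

*The same holds for the conditional mean of the left side given $\mathcal F_n$.*

*Proof.* Given $\mathcal F_n$, the variables $h_i(n)/s_n$ are independent. On $[-\ell,\ell]$ their densities are $1+O(1/\ell)$ times the standard Gaussian density, and the remaining mass is at most $e^{-c\ell^2}$. Apply (5) first to $z(n)$ and then to $\xi(n)$. ∎

We record two consequences at a fresh time $n$. Since $P(|gz|>v)\le P(g^2+z^2>2v)=e^{-v}$, for $s\le N$ we have

$$
q(s):=P\big((N^{-B}+\eta|g|)s|z|>\theta\big)\le e^{-(1-1/\ell)\theta/(\eta s)}+e^{-\ell^2}.\tag{7}
$$

The variables $(y_i+\eta g)s_nz$ are symmetric, so

$$
k_{n+1}\le(1+o(1))\big(\tfrac12k_n+Nq(s_n)\big)+O(\ell^3).\tag{8}
$$

They are also mixtures of centred Gaussians, so their densities are non-increasing on $(0,\infty)$. Comparing $(\theta,L]$ with $(\theta,1)$, where $f>\theta$, gives

$$
k_{n+1}\le C\ell\big(\|y(n+1)\|^2+\ell^3\big).\tag{9}
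$$

**Lemma 3.** *Let $\eta\le1/\ell$ and $n\le2\ell$. W.o.p., time $n$ is fresh whenever both of the following hold:*

- *$\ell^{30}\le k_m\le N/\ell^{15}$ for $1\le m\le n$;*
- *$k_mq(s_j)\le1$ for $m<j<n$, where $m=0$ is exempt for the full start.*

*Proof.* By induction, all earlier times are fresh. By (9) and the initial conditions, $R_m^2\ge ck_m/\ell\ge c\ell^{29}$ for $m\le n$. We claim that for $m<n$,

$$
\sum_{i\in S_n}x_i(m)^2\le C\ell^{-13}R_m^2.\tag{10}
$$

For $m=0$ and the full start, this follows from $k_n\le N/\ell^{15}$. Otherwise, all $x_i(m)$ are $O(1)$, and we split the nodes of $S_n$ into three classes.

1. Nodes outside $S_m$ contribute at most $k_n(N^{-B}+\eta\ell)^2\le2\ell^{-13}R_m^2+1$.
2. Given $\mathcal F_m$, node $i$ belongs to $S_{m+1}$ with probability at most $CL/(|x_i(m)|s_m)$. So the sum over $S_m\cap S_{m+1}$ has conditional mean at most $CL\sqrt{k_m}\le C\ell^{3/2}R_m$, and (5) applies.
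3. Every other node lies in $(S_m\setminus S_j)\cap S_{j+1}$ for some $m<j<n$. By Lemma 2 and the second hypothesis, there are $O(\ell^3)$ such nodes for each $j$, hence $O(\ell^4)$ in all.

These bounds prove (10). Also, w.o.p., $|\langle x(m),\xi(n)\rangle|\le\ell\eta\|x(m)\|$. Together with (10), this shows that the cosine of the angle between $x(m)$ and $x(n)$ is at most $\ell^{-6}$ in absolute value. The same bound holds for earlier pairs, and between $e_i$ and any $x(m)$.

The normalised Gram matrix of $e_i,x(0),\dots,x(n-1)$ therefore has all eigenvalues at least $1/2$. Hence

$$
\|x(n)\|^2-d_i(n)^2\le2(n+1)\ell^{-12}\|x(n)\|^2.
$$

Since $|z_i(m)|\le\ell$ w.o.p., (6) shows that $n$ is fresh. ∎

### The first generation

Consider the full start. On $(\theta,L]$, the sum of the densities of the variables $x_i(0)s_0z$ is uniformly $(1+o(1))\rho$, where

$$
\rho=\frac{\sqrt N\,\mathbb E[1/X]}{\sigma\sqrt{2\pi\,\mathbb EX^2}}.
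$$

For $\psi$ supported in $(\theta,L]$, Lemma 2 gives

$$
\sum_i\psi(u_i(0))=(1+o(1))\rho\int\psi+O(\ell^3).\tag{11}
$$

In particular,

$$
k_1=(1+o(1))\rho L,\qquad\sigma^2\|y(1)\|^2=(1+o(1))\Lambda\sqrt N.\tag{12}
$$

At $\eta=\eta_c$ this gives $\theta/(\eta s_1)=(\frac12+o(1))\ell$. The constant in (2) thus marks the point where the nodes revived at the next step match the $N^{1/2+o(1)}$ first survivors.

### Collapse below the threshold

*Proof of Theorem 1(a).* Here $N\eta^2=o(\sqrt N)$. By (7) and (12),

$$
q(s)\le N^{-1/2-\varepsilon/2}\ \text{ for }s\le s_1,\qquad Nq(s)\le1\ \text{ for }s\le s_1/3.\tag{13}
$$

Let $\tau$ be the first time with $k_\tau<\ell^{30}$. We show inductively that $s_n\le s_1$ and $k_n\le k_1$ for $1\le n<\tau$. At each stage, these bounds and (13) supply the hypotheses of Lemma 3, so the times before $\tau$ are fresh.

*Step 1: nodes that overshoot.* Such nodes have small populations, which the field can amplify again. To count them, define

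$$
(P_s\psi)(u)=\mathbf 1_{(\theta,L]}(u)\,\mathbb E\,\psi\big((f(u)+\eta g)sz\big)
$$

for $\psi$ supported in $(\theta,L]$ with values in $[0,C]$. Put $u_*=\ell/(10r)$. Uniformly for $N^{1/5}\le s\le CN^{1/4}$, we claim that

$$
\sup_{u\le u_*}P_s\psi(u)\le N^{-1/20},\qquad
\int P_s\psi\le\frac{1+o(1)}{2r}\int\frac{\psi(v)}v\,dv+\ell^{-2}.\tag{14}
$$

Outside an event of probability $2N^{-1/2}$, the shift $\zeta=s\eta g$ satisfies $|\zeta|\le C\ell^{-1/2}$. Fix such a shift, and set $w=sf(u)+\zeta$ and $G(w)=\mathbb E\psi(wz)$.

For $\theta<u\le u_*$ we have $w\ge cN^{1/10}$ and $G(w)\le CL/w$. This proves the first bound.

For $u>u_*$ there are two cases. If $|w|\le\ell^{-1/4}$, then $G(w)\le Ce^{-\theta^2\sqrt\ell/2}$. Otherwise $w>\ell^{-1/4}$, and

$$
\Big|\frac{du}{dw}\Big|=\frac1{(r-1/u)(w-\zeta)}=\frac{1+o(1)}{rw}.
$$

The identity $\int_0^\infty G(w)\,dw/w=\frac12\int\psi(v)\,dv/v$ completes the proof of (14).

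*Step 2: the second and third generations.* At a fresh time $n\ge1$ with $s_n\le s_1$, Lemma 2 and (13) give

$$
\sum_i\psi(u_i(n))\le(1+o(1))\sum_i(P_{s_n}\psi)(u_i(n-1))+o(\rho).\tag{15}
$$

The $s_n$ take only polynomially many values. A union bound therefore lets us use (11) and (15) with test functions indexed by $s_1$ and $s_2$.

Integrating $(f^2)'=2f^2/v-2rf^2$ over $(\theta,\infty)$ shows that $\int f^2/v\le r\int f^2$. Taking $\psi=f^2\mathbf 1_{(\theta,L]}$ in (15), and using (11) and (14), we obtain

$$
\|y(2)\|^2\le(\tfrac12+o(1))\|y(1)\|^2.
$$

So $s_2\le s_1$. Also $k_2\le0.6k_1$, by (8).

Suppose $\tau>2$. We claim that $k_3=o(\sqrt N)$. If $s_2<N^{1/5}$, this follows from (9) and (8). Otherwise, put $\chi=\mathbf 1_{(\theta,L]}$. Two applications each of (15) and (14) give

$$
\frac{k_3}\rho\le2\int P_{s_1}P_{s_2}\chi+o(1)
\le\frac C{u_*}\int P_{s_2}\chi+o(1)
\le\frac{C\ln\ell}{\ell}+o(1).
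$$

*Step 3: geometric decay.* Once $k_n=o(\sqrt N)$, we have $s_n\le s_1/3$. By (8) and (13), $k_{n+1}\le0.6k_n$ for $3\le n<\tau$. This closes the induction and gives $\tau\le2\ell$.

*Step 4: no later revival.* Suppose $k_n\le\ell^{30}$ and $i\notin S_n$. Then $|(Jy(n))_i|\le C\ell^{31}$, so

$$
|u_i(n)|\le o(1)+|\xi_i(n)(J\xi(n))_i|.
$$

Given $J$, the last two factors are independent Gaussians, because $J_{ii}=0$. W.o.p. every row of $J$ has norm at most $2\sigma\sqrt N$. The product then exceeds $\theta/2$ with probability at most

$$
\exp\big[-\theta/(4\sigma\eta^2\sqrt N)\big]\le e^{-c\ell^2}.
$$

Thus $S_{n+1}\subseteq S_n$ for $\tau\le n\le N^A$. Nodes outside $S_n$ are inactive, since $N^{-B}+\eta\ell<\theta$. This proves (3). For $\eta=0$ this step uses only the bound on the entries of $J$, so it holds for all time. ∎

*Proof of the first part of Theorem 2.* Now $s_n\le C\sqrt N$ gives $q(s_n)\le e^{-c\ell^2}$. Lemma 3 and (8) yield $k_{n+1}\le0.6k_n$ from time $0$ until $\tau$. Hence $\tau\le2\ell$, and Step 4 applies. ∎

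### Sustained activity

From now on, $\ell^{20}N^{-1/2}\le\eta\le\eta_0$. Conditioning on the whole past is useless at long times, because the past states span $\mathbb R^N$. We instead restart the conditioning on short windows, and take a union bound over the possible states at the start of each window.

Round the values of $f$ down to multiples of $N^{-B}$. Given $J$ and $x(n)$, this changes the law of $x(n+1)$ by at most $N^{1/2-B}/\eta$ in total variation. Over $N^A$ steps, it changes $\langle N_{active}\rangle$ by at most $1/N$. We may therefore work with the rounded model. Lemmas 1–3 and (12) remain valid, and now $y_i(n)=0$ outside $S_n$.

There are at most $(MN^{B+1})^k\le2^{-k}e^{C_0\ell k}$ possible vectors $y$ with exactly $k$ nonzero entries, for a constant $C_0$. Set $W=\lceil4C_0\ell\rceil$. Fix a starting time $n_0$, with $n_0\ge1$ for the full start, and define

$$
D_n=\min_i\operatorname{dist}\Big(x(n),\operatorname{span}\{e_i,\ x(m):\max(n_0,n-W)\le m<n\}\Big),
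$$

$$
\mu_n=\frac{C_1\ell^2N}{\eta D_n}.
$$

**Lemma 4.** *For a sufficiently large constant $C_1$, w.o.p. and for all $n_0\le t<t'\le\min(t+W,N^A)$,*

$$
\sum_{n=t}^{t'-1}k_{n+1}\le C_0\ell k_t+\sum_{n=t}^{t'-1}\mu_n.\tag{16}
$$

*Proof.* Fix a possible vector $y^\circ$ with $k$ nonzero entries. Run an auxiliary trajectory from $y^\circ+\xi(t)$, using the same matrix and the same noise. Its initial state is independent of $J$, so Lemma 1 applies to it. Along this trajectory, $k_{n+1}$ is conditionally a sum of independent indicators with mean at most

$$
p_n=\sum_i\min\Big\{1,\frac L{\sigma|x_i(n)|d_i(n)}\Big\}.
$$

Therefore $\mathbb E\exp\sum_{n=t}^{t'-1}(k_{n+1}-2p_n)\le1$. By Markov's inequality,

$$
\sum_{n=t}^{t'-1}(k_{n+1}-2p_n)\le C_0\ell k+\ell^2
$$

fails with probability at most $e^{-C_0\ell k-\ell^2}$. Summed over all $y^\circ$, these probabilities are at most $2e^{-\ell^2}$. The inequality thus holds w.o.p. for the actual trajectory, for which $k\le k_t$ and $d_i(n)\ge D_n$.

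Given $y(n)$, the $x_i(n)$ are independent, with densities bounded by $1/\eta$. So $\mathbb E\min\{1,\lambda/|x_i(n)|\}\le C\ell\lambda/\eta$ for $\lambda\ge1/N$. Applying (5) at dyadic values of $\lambda$ gives, simultaneously for all such $\lambda$,

$$
\sum_i\min\{1,\lambda/|x_i(n)|\}\le C\ell N\lambda/\eta+\ell^3.\tag{17}
$$

(The bound is trivial for $\lambda\ge\eta$.) Take $\lambda=L/(\sigma D_n)$. Since $D_n\le C\sqrt N$, the additive powers of $\ell$ are absorbed into $\mu_n$. ∎

The next lemma bounds the number of revived nodes from below.

**Lemma 5.** *Fix $c_1>0$. Let $E\supseteq S_n$ and $b>0$ be determined by $J$ and the history before $\xi(n)$ is drawn. Let $Y$ count the nodes $i\notin E$ with*

$$
c_1\max(1/\eta,\eta\sqrt N)\le|h_i(n)|\le b.
$$

*W.o.p., at least $cY/(\eta b)-\ell^9$ nodes outside $E$ have $y_i(n+1)>\theta$.*

*Proof.* Partition the nodes into $\lceil\ell^5\rceil$ blocks of nearly equal size. For a block $I$, let $h^I$ be $h(n)$ with the contribution of the noise $\xi_j(n)$, $j\in I$, removed. W.o.p.,

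$$
|h_i^I-h_i(n)|\le\sigma\ell^2\eta\sqrt{|I|}=o(\eta\sqrt N).
$$

Call $i\in I\setminus E$ eligible if $\frac{c_1}2\max(1/\eta,\eta\sqrt N)\le|h_i^I|\le2b$. There are at least $Y$ eligible nodes in all. Each of them has $u_i(n)=(1+o(1))\xi_i(n)h_i^I$.

Condition on $J$, the past and the noise outside $I$. Fix a compact interval of positive length in $(\theta,1)$. For eligible $i\in I$, the products $\xi_i(n)h_i^I$ fall in it independently, each with probability at least $c/(\eta b)$. Apply (5) and sum over the blocks. ∎

We need two further estimates, both valid w.o.p.

**(F1)** *If $k_n\le N/\ell^5$, at least $N/2$ nodes satisfy $\sigma R_n/5\le|h_i(n)|\le5\sigma R_n$.*

To see this, fix a possible vector $y$, condition on $\xi(n)$, and put $x=y+\xi(n)$. The $(Jx)_i$ are independent Gaussians. All but at most one have standard deviation between $\sigma\|x\|/\sqrt2$ and $\sigma\|x\|$. Each of these has modulus in $[\sigma\|x\|/4,4\sigma\|x\|]$ with probability greater than $0.7$. So at least $N/2$ of them do, except with probability $e^{-cN}$. A union bound covers the $e^{o(N)}$ choices of $y$.

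**(F2)** *Every combination $w=\sum_m\alpha_m\xi(m)$ of at most $W+1$ consecutive noise vectors satisfies*

$$
\|w\|^2\ge0.8N\eta^2\|\alpha\|^2,\qquad\max_jw_j^2\le C\ell^3\eta^2\|\alpha\|^2.
$$

The second bound follows from Cauchy–Schwarz. The first holds because an $N\times p$ standard Gaussian matrix has least singular value at least $\sqrt N-\sqrt p-v$, except with probability $e^{-v^2/2}$ [13].

Let $k_n^+$ count the nodes with $y_i(n)>\theta$. A bar denotes the average over $1\le n\le T$.

**Proposition 6.** *W.o.p., if*

$$
k_{n_0}\le N/\ell^7\quad\text{and}\quad\eta R_{n_0}\ge\ell^{10}\tag{18}
$$

*at some time $n_0\le\ell^3$, then for $N\le T\le N^A$,*

$$
c\ell^{-4/3}K\le\overline{k^+}\le\bar k\le C\ell^{8/3}K.
$$

*Proof.* We first show by induction that, for $n\ge n_0$ and a small constant $c_2$,

$$
k_n\le N/\ell^5,\qquad\eta D_n\ge c_2\ell^{10}.\tag{19}
$$

This holds at $n_0$, since $D_{n_0}=(1+o(1))R_{n_0}$. Suppose it holds through time $n$. Then $\mu_m\le CN/\ell^8$ for $n_0\le m\le n$.

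*Sparsity.* Let $t\le n$ be the last time with $k_t\le N/\ell^7$. If $t+W\le n$, then (16) would produce a time $m\in(t,t+W]$ with

$$
k_m\le k_t/4+CN/\ell^8.\tag{20}
$$

This contradicts the choice of $t$. So $n+1\le t+W$, and (16) gives $k_{n+1}\le CN/\ell^6\le N/\ell^5$.

*Revival.* Let $E$ be the union of the sets $S_m$ over the window defining $D_{n+1}$. Then $|E|\le CN/\ell^4$. By (19) and the definition of $R_n$, we have $R_n\ge\max(1/\eta,\eta\sqrt N)$. Lemma 5 and (F1) give

$$
\#\{j\notin E:y_j(n+1)>\theta\}\ge\frac{cN}{\eta R_n}.\tag{21}
$$

The term $\ell^9$ is negligible here, because $R_n\le C\sqrt N$.

*Distance from the recent past.* Subtract from $x(n+1)$ any combination of $e_i$ and the states in that window. Outside $E\cup\{i\}$, the result equals $y(n+1)+w$. Here $w$ is as in (F2), with coefficient $1$ on $\xi(n+1)$, so $\|\alpha\|\ge1$.

By (F2), the set $E\cup S_{n+1}\cup\{i\}$ carries only a fraction $O(1/\ell)$ of $\|w\|^2$. On $S_{n+1}$, use $(y_j+w_j)^2\ge y_j^2/2-w_j^2$. Together with (21), this yields

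$$
D_{n+1}^2\ge c\Big(\frac N{\eta R_n}+N\eta^2\Big).\tag{22}
$$

In particular, $\eta^2D_{n+1}^2\ge c\eta\sqrt N\ge c\ell^{20}$, with $c$ independent of $c_2$. This closes the induction.

*Time averages.* Sum (16), with $t'=t+W$, over all starting times. Since $C_0\ell\le W/4$, the terms $C_0\ell k_t$ can be absorbed into the left side. Boundary terms contribute $O(\ell^3)$ to the average, which is negligible because $K\ge c\sqrt N$.

Now use (21), (22), the bound $R_n^2\le M^2k_n+N\eta^2$, and Jensen's inequality. We obtain

$$
\bar k\le C\ell^2\min\Big\{\frac{\sqrt N}{\eta^2},\ \Big(\frac N\eta\Big)^{1/2}(\bar k+N\eta^2)^{1/4}\Big\},
\qquad
\overline{k^+}\ge\frac{cN}{\eta(\bar k+N\eta^2)^{1/2}}.
$$

If $\eta\ge N^{-1/8}$, then $K=\sqrt N/\eta^2\le N\eta^2$. Hence $\bar k\le C\ell^2K$ and $\overline{k^+}\ge cK/\ell$.

If $\eta\le N^{-1/8}$, then $K=(N/\eta)^{2/3}\ge N\eta^2$. Hence $\bar k\le C\ell^2K^{3/4}(\bar k+K)^{1/4}$. This gives $\bar k\le C\ell^{8/3}K$, and then $\overline{k^+}\ge c\ell^{-4/3}K$. ∎

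Given $y(n)$, the mean of $N_{active}(n)-NQ(\theta/\eta)$ equals

$$
\sum_i\Big[Q\Big(\frac{\theta-y_i(n)}\eta\Big)-Q\Big(\frac\theta\eta\Big)\Big].
$$

This lies between $(\frac12-Q(\theta/\eta_0))k_n^+$ and $k_n$. To prove (4), it therefore suffices to show that (18) is reached w.o.p. by time $\ell^3$.

### Entry into the active phase

*Proof of the second part of Theorem 2.* The seeded start satisfies (18) at time $0$. ∎

*Proof of Theorem 1(b).* If $\eta\ge\ell^5N^{-1/4}$, then (12) gives (18) at time $1$. So assume $(1+\varepsilon)\eta_c\le\eta\le\ell^5N^{-1/4}$.

Time $1$ is fresh by Lemma 3. By (12), $\beta=\eta s_1$ satisfies

$$
c\ell^{-10}\le\frac\theta\beta\le\frac{(1+o(1))\ell}{2(1+\varepsilon)}.
$$

Choose $\lambda>1$ with $\lambda^2<\min(1+\varepsilon,1/\theta)$. Restricting both $g$ and $z$ to $(\sqrt{\theta/\beta},\lambda\sqrt{\theta/\beta})$ shows that

$$
P(\theta<\beta gz<1)\ge c(\theta/\beta)e^{-\lambda^2\theta/\beta}.
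$$

Since $N-o(N)$ nodes have $y_j(1)=0$, Lemma 2 gives, for some fixed $\delta>0$,

$$
\sum_jP\big(y_j(2)>\theta\mid\mathcal F_1\big)\ge N^{1/2+2\delta}.
$$

By symmetry, it also gives $k_2\le0.6N$.

Given $\mathcal F_1$, the $y_j(2)$ are independent, and each vanishes with probability at least $1/3$. Their variances therefore sum to at least $cN^{1/2+2\delta}$. The subspace $V=\operatorname{span}\{e_i,x(0),x(1)\}$ is $\mathcal F_1$-measurable and has dimension at most three. So the conditional mean of $\operatorname{dist}(y(2),V)^2$ is at least $cN^{1/2+2\delta}-3M^2$.

By Talagrand's inequality [14], a convex 1-Lipschitz function of independent variables in $[0,M]$ deviates from its median by more than $Mv$ with probability at most $4e^{-v^2/4}$. We apply this to the distance from $V$, following Tao and Vu [15]. Since $\|\xi(2)\|\le2\ell^5N^{1/4}$, we obtain w.o.p.

$$
\min_id_i(2)\ge cN^{1/4+\delta}.
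$$

Lemma 1, (17) and (5) now give $k_3\le C\ell^3N^{1-\delta}$.

Lemma 1 also shows that w.o.p. every $|h_i(2)|$ is at most $C\ell\sqrt N$. Moreover, all but $o(N)$ of them exceed $N^{1/4+\delta/2}$, which is larger than $\max(1/\eta,\eta\sqrt N)$. Lemma 5 with $E=S_2$ yields $k_3^+\ge c\sqrt N/(\eta\ell)$. Hence

$$
\eta^2R_3^2\ge c\eta\sqrt N/\ell\ge\ell^{20},
$$

and (18) holds at time $3$. ∎

*Proof of Theorem 1(c).* Lemmas 4 and 5, (F1), (F2) and Proposition 6 allow the starting state to depend on $J$. They need only that the later noise is independent of $J$ and of the past. We may therefore restart the rounded model from the true state at any time, and apply these results from the following step.

The vector $\xi(n)$ is independent of $y(n)$ and of the subspaces defining $D_n$, whose dimensions are at most $W+1$. So $D_n\ge\eta\sqrt N/2$ w.o.p., and $\mu_n\le CN/\ell^8$.

Iterating (20), we reach $k_n\le N/\ell^7$ within $O(W\ln\ell)$ steps. Also $\eta R_n\ge\eta^2\sqrt N\ge\ell^{10}$, so (18) holds. Thus (4) is valid on every block of $N$ consecutive steps.

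The mean excess over $NQ(\theta/\eta)$ is non-negative at each step. Splitting $[1,T]$ into such blocks therefore changes the constants by at most a factor of two. ∎

## Conclusions

We have proved that the noise-induced enhancement observed in [4] sets in through a sharp transition, and have located that transition to leading order. The critical noise vanishes as $N^{-1/4}/\ln N$, because the community amplifies kicks that lie far below the extinction threshold. The same mechanism gives the scaling law (4) and a wide bistable range.

The results are asymptotic, and the logarithmic powers have not been optimised. They give no quantitative prediction at the sizes simulated in [4]. Below $\eta=\ell^5N^{-1/4}$, they cover polynomially long observation times, and the infinite-time average at positive noise remains open. Diluted networks, and a constant bound on the number of deterministic survivors, also remain to be treated.
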